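\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fp}{\mathrm{f.p.}\!\int}
\newcommand{\tA}{\widetilde{A}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The correction to the local CLT for self-avoiding walks]
{The singular correction to the local central limit theorem for self-avoiding walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bolthausen and Ritzmann bounded the pointwise error in the Gaussian
approximation of the weakly self-avoiding walk in dimensions $d\ge5$. We
determine this error asymptotically. Besides Edgeworth polynomials it contains
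an explicit universal function, with a strictly positive coefficient. We also
find the singularity of the large deviation rate function at the origin. In five
dimensions the Gaussian approximation breaks down exactly at distance $n^{2/3}$.

The proofs use neither the lace expansion nor a small parameter. They need only
the bubble condition, which is necessary. In particular they apply to the strictly
self-avoiding walk and to all interaction strengths near $0$ or near $1$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Results}

\subsection{Introduction}

Give a nearest-neighbour path in $\Zd$ a factor $1-\lambda$ for each pair of
times at which it occupies the same site. This defines the simple random walk for
$\lambda=0$, the strictly self-avoiding walk for $\lambda=1$, and the weakly
self-avoiding walk in between. Let $C_n(x)$ be the total weight of the $n$-step
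paths from $0$ to $x$, and let $c_n=\sum_xC_n(x)$. In all asymptotic statements
$n$ and $\|x\|_1$ have the same parity.

Diffusive behavior for $d\ge5$ was proved with the lace expansion, by Brydges and
Spencer \cite{BS} for small $\lambda$ and by Hara and Slade \cite{HSa,HSb} for
$\lambda=1$. Van der Hofstad and Slade \cite{HoS} obtained a local limit theorem,
averaged over growing boxes, for spread-out walks. Bolthausen and Ritzmann
\cite{BR} proved a pointwise estimate. With
$\varphi_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$, it states that for $d\ge5$ and small $\lambda$
\begin{equation}\label{BR}
\begin{gathered}
c_n=\alpha\mu^n\bigl(1+O(n^{-1/2})\bigr),\\
\Bigl|\frac{C_n(x)}{c_n}-2\varphi_{\delta n}(x)\Bigr|
\le K\Bigl[n^{-1/2}\varphi_{\nu n}(x)+n^{-d/2}\sum_{j=1}^{n/2}j\varphi_{\nu j}(x)\Bigr].
\end{gathered}
\end{equation}
A counterpart in continuous space is in \cite{ABR}. For $x/n$ near a nonzero
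velocity, Ioffe and Velenik \cite{IV} obtained sharp asymptotics with an analytic
rate function. For the generating function in $n$, Liu and Slade \cite{LS}
described the crossover from this regime to the critical one. Mean-field bounds on
the generating function have also been proved without the lace expansion, but with
a small parameter \cite{DP,DMPS}.

On the diffusive scale, \eqref{BR} allows a relative error of order
$n^{-1/2}+|x|^{4-d}$. For the simple random walk this error is only of order $n^{-1}$.
We show that the interaction produces an additional term which is not of
Edgeworth type, and we compute it. In five dimensions it is the leading error, and
both parts of the bound \eqref{BR} turn out to be sharp. The same term makes the
rate function singular at zero in every dimension $d\ge5$. Its shape is the one
suggested by formal first order perturbation theory for the Edwards model (see
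\cite{CJ}). Here it is established at fixed $\lambda$, including $\lambda=1$.

\subsection{The Objects and the Main Theorem}

Throughout, $d\ge5$. For a path $\omega$ starting at $0$ let
$U_{st}=1_{\{\omega(s)=\omega(t)\}}$ and $w(\omega)=\prod_{s<t}(1-\lambda U_{st})$.
Cutting a path into pieces can only increase its weight, so $C_{n+m}\le C_n*C_m$. Put
\[
Z_n(\zeta)=\sum_xC_n(x)e^{\zeta\cdot x},\qquad
\Lambda(h)=\lim_n\tfrac1n\log Z_n(h)=\inf_n\tfrac1n\log Z_n(h)\quad(h\in\mathbb R^d).
\]
The function $\Lambda$ is convex, $1$-Lipschitz and invariant under the lattice
symmetries, and $\Lambda(h)\ge\|h\|_\infty$. The connective constant is
$\mu=e^{\Lambda(0)}$, and the rate function is
$I(v)=\sup_h\{h\cdot v-\Lambda(h)+\Lambda(0)\}$. Let
\[
B(z)=\sum_x\Bigl(\sum_nC_n(x)z^n\Bigr)^2,\qquad
\GG=\{\lambda\in[0,1]:B(1/\mu)<\infty\}.
\]
Thus $\GG$ is the set where the \emph{bubble condition} holds. Clearly $0\in\GG$.
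Hara and Slade \cite{HSa,HSb} proved that $1\in\GG$ for all $d\ge5$. This is the
only result on self-avoiding walks that we use without proof. We show below that
$\GG$ is open.

We use the error scales
\[
\eta_n=n^{2-d/2},\qquad
\eta_n^*=\begin{cases}\eta_n,&d\text{ odd},\\ \eta_n\log n,&d\text{ even},\end{cases}\qquad
\varepsilon(n)=\begin{cases}n^{-1/2},&d=5,\\ n^{-1}\log(n+1),&d=6,\\ n^{-1},&d\ge7.\end{cases}
\]
Hadamard's finite part $\fp_0^a$ is the constant term in the expansion of
$\int_\epsilon^a$ in powers of $\epsilon$ and $\log\epsilon$. Define
\[
s_d(q)=\Gamma(1-\tfrac d2)\,q^{d/2-1}\quad(d\text{ odd}),\qquad
s_d(q)=\frac{(-q)^{d/2-1}}{(d/2-1)!}\log\frac1q\quad(d\text{ even}).
\]

\begin{thm}\label{main}
Let $d\ge5$ and $\lambda\in\GG\setminus\{0\}$. There are constants $\alpha,\delta>0$,
a constant $u>0$, and even polynomials $p_j$ and $I_0$ with the following properties.

(a) If $n,|x|\to\infty$ with $|x|=O(\sqrt n)$, then
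\begin{equation}\label{main1}
\frac{C_n(x)}{2\alpha\mu^n\varphi_{\delta n}(x)}
=1+\sum_{1\le j<(d-4)/2}\frac{p_j(x/\sqrt n)}{n^j}-u\,\Psi_n(x)
+o\bigl(|x|^{4-d}+\eta_n^*\bigr),
\end{equation}
where
\[
\Psi_n(x)=\fp_0^n l^{-d/2}(n-l)\frac{\varphi_{\delta(n-l)}(x)}{\varphi_{\delta n}(x)}\,dl .
\]

(b) The polynomial $I_0(v)=|v|^2/2\delta+O(|v|^4)$ has degree less than $d-2$, and
\begin{equation}\label{main2}
I(v)=I_0(v)+(u+o(1))\,s_d\bigl(|v|^2/2\delta\bigr)\qquad(v\to0).
\end{equation}
In particular $I$ is not of class $C^{d-2}$ near the origin.
\end{thm}

\begin{cor}\label{cor}
In this setting put $\kappa=u\,\Gamma(\frac d2-2)(2\delta)^{d/2-2}>0$ and
$\mathcal R_n(x)=C_n(x)/(2c_n\varphi_{\delta n}(x))$. Let $|x|\to\infty$ with $|x|=o(n)$.

(a) If $|x|=o(\sqrt n)$, then
$\mathcal R_n(x)=1-(\kappa+o(1))|x|^{4-d}+O(\varepsilon(n))$.

(b) If $d=5$, then
\[
\log\mathcal R_n(x)=-\kappa\Bigl(\frac1{|x|}-\frac4{3\sqrt{2\pi\delta n}}
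-\frac{2|x|}{\delta n}+\frac{|x|^3}{3\delta^2n^2}\Bigr)
+o\Bigl(\frac1{|x|}+\frac{|x|^3}{n^2}\Bigr).
\]

(c) For $d=5$ we have $\mathcal R_n(x)\to1$ if and only if $|x|=o(n^{2/3})$. For $d=6$
this holds if and only if $|x|=o(n^{3/4}(\log n)^{-1/4})$.
\end{cor}

These results rest on the following first order theorem, which also shows that the
hypothesis $\lambda\in\GG$ cannot be weakened.

\begin{thm}\label{first}
(a) The set $\GG$ is open in $[0,1]$. Hence it contains neighbourhoods of $0$ and of $1$.

(b) Let $\lambda\in\GG$. Then $\Lambda$ is of class $C^2$, its Hessian $\Sigma(h)$ is
positive definite, and $Z_n(h)=\alpha(h)e^{n\Lambda(h)}(1+O(\eta_n))$ locally uniformly
in $h$. For fixed $\epsilon>0$ and $\|x\|_1\le(1-\epsilon)n$, with $h$ defined by
$\nabla\Lambda(h)=x/n$,
\begin{equation}\label{saddle}
C_n(x)=\frac{2\alpha(h)\mu^ne^{-nI(x/n)}}{\sqrt{\det(2\pi n\Sigma(h))}}
\Bigl(1+O\bigl(\varepsilon(n)+(1+|x|)^{4-d}\bigr)\Bigr).
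\end{equation}
With $\alpha=\alpha(0)$ and $\Sigma(0)=\delta\,\mathrm{Id}$, we have for all $x$
\begin{equation}\label{gauss}
|C_n(x)/c_n-2\varphi_{\delta n}(x)|\le K\bigl(\varepsilon(n)+(1+|x|)^{4-d}\bigr)\varphi_{\nu n}(x).
\end{equation}
The constants in these bounds are uniform on compact subsets of $\GG$.

(c) The estimates \eqref{BR} hold if and only if $\lambda\in\GG$.
\end{thm}

One expects $\GG=[0,1]$. We do not prove this, so for intermediate $\lambda$ our
results are conditional.

\subsection{Strategy of the Proof}

We cut the walk into long blocks. By the bubble condition, blocks interact
essentially only near their junctions, so $\widehat C_n$ is close to a product of
matrices. A gluing construction shows that these matrices are nearly of rank one.
This gives an approximate convolution equation on every scale (Section
\ref{s:conv}), which takes the place of the lace expansion. Its error is at first
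only $o(1)$. In Section \ref{s:decay} we improve it to $O(\eta_n)$, and Theorem
\ref{first} follows in Section \ref{s:local}.

The error of order $\eta_n$ comes from a single loop of macroscopic length. In
Section \ref{s:loops} we compute its contribution, and show by a second moment
argument that it does not vanish. In Section \ref{s:ident} we remove this contribution
from $\log Z_n$. What remains is affine in $n$ up to $o(\eta_n)$, and analyticity forces it to
be nearly polynomial in $\zeta$.

We write $\widehat F(k)=\sum_xF(x)e^{ik\cdot x}$. Let $|k|_*$ be the distance from $k$ to
the lattice generated by $2\pi\Zd$ and $(\pi,\dots,\pi)$, and let $V=\{k:|k|=|k|_*\}$. This
set contains the ball of radius $2$. If $F$ is supported on the parity class of $x$, then
$F(x)=2(2\pi)^{-d}\int_V\widehat F(k)e^{-ik\cdot x}dk$. The letters $K,c$ denote positive
constants whose values vary.

\section{Bounding the Mass Constants}\label{s:mass}

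Fix $\lambda$ and $h$. Put $z=e^{-\Lambda(h)}\le1/\mu$ and
\[
g_n=z^nC_n,\qquad A_n(x)=e^{h\cdot x}g_n(x),\qquad a_n=\sum_xA_n(x),\qquad
G_R=\sum_{n\ge R}g_n,\qquad G=G_0 .
\]
By symmetry $\|g_n\|_1\le a_n$ and $\|g_n\|_\infty\le\|A_n\|_\infty$. On a closed loop the
tilt cancels, so there $A$ may be replaced by $g$. In Sections
\ref{s:mass}--\ref{s:decay} we assume that $B(z)=\|G\|_2^2\le b$, and $K$ depends only on
$d$ and $b$.

The first lemma combines a classical differential inequality (see \cite[Section
1.5]{MS}) with an argument of Hutchcroft \cite[Lemma 3.4]{Hu}.

\begin{lem}\label{l:mass}
For all $n$ we have $1\le a_n\le e^2b^2$.
\end{lem}

\begin{proof}
The lower bound holds by the definition of $\Lambda$. For two paths $\omega,\omega'$ let
$U^{ij}$ be the indicator that the last $i$ steps of $\omega$ and the first $j$ steps of
$\omega'$ add up to zero. The concatenation has weight $w(\omega)w(\omega')J$, where
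$J=\prod_{i,j\ge1}(1-\lambda U^{ij})$. Telescoping in lexicographic order gives
\[
1\le J+\sum_{i,j\ge1}U^{ij}\prod_{i'>i,\,j'>j}(1-\lambda U^{i'j'}).
\]
If $U^{ij}=1$, the last product is the factor $J$ of the two paths with the loop removed.
Summing over both paths, we find for $\chi(s)=\sum_na_ns^n$ and $0<s<1$
\[
\chi^2\le(s\chi)'\Bigl(1+\sum_{i,j\ge1}g_i*g_j(0)\Bigr)\le b\,(s\chi)'.
\]
Integrating $(1/s\chi)'\le-1/(bs^2)$ up to $1$ yields $\chi(s)\le b/(1-s)$. With
$s=n/(n+1)$ we get $\sum_{j\le n}a_j\le eb(n+1)$. Finally, average
$\sqrt{a_n}\le\sqrt{a_ja_{n-j}}\le(a_j+a_{n-j})/2$ over $0\le j\le n$.
\end{proof}

Long loops will be measured by
\[
\beta(r)=\sup_{m\ge0}\Bigl\|\sum_{i,j:\,i+j+m\ge r}g_i*g_j*g_m\Bigr\|_\infty .
\]
Let $r\ge4R\ge4$. We apply the Cauchy--Schwarz inequality to the terms with $i\ge R$ or
$j\ge R$. All other terms have $m\ge r/2$. Hence
\begin{equation}\label{beta1}
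\beta(r)\le K\|G_R\|_2+KR^2\|G_{r/2}\|_2 ,
\end{equation}
and in particular $\beta(r)\to0$. Taking the supremum norm of the longest factor
shows that for $p>2$
\begin{equation}\label{beta2}
\|A_n\|_\infty=O(n^{-p})\quad\Longrightarrow\quad\beta(r)=O(r^{2-p}).
\end{equation}

\section{An Approximate Convolution Equation}\label{s:conv}

\subsection{Chains of Blocks}

A \emph{chain of range $r$} is a partition $0=t_0<\dots<t_m=N$ into blocks of lengths
$n_i=t_i-t_{i-1}\ge r$. A pair $s<t$ is \emph{retained} if it lies in a block $[t_{i-1},t_i]$ or in
an interval $[t_i-r,t_i+r]$ with $0<i<m$. Otherwise it is \emph{omitted}, and then $t-s>r$.
Let $\tilde w\ge w$ be the product of $1-\lambda U_{st}$ over the retained pairs. Define $\tA_N$
like $A_N$, with $\tilde w$ in place of $w$. If $\omega_1,\dots,\omega_m$ are the blocks of
$\omega$, then
\begin{equation}\label{union}
0\le\tilde w-w\le\prod_iw(\omega_i)\sum_{(s,t)\text{ omitted}}U_{st}.
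\end{equation}

\begin{lem}\label{l:chain}
For a chain with $m$ blocks, $\|\tA_N-A_N\|_1\le K_m\beta(r)$. The bound persists if a
function of the path of modulus at most one is inserted in both sums.
\end{lem}

\begin{proof}
In \eqref{union}, cut the path also at $s$ and $t$. Each piece outside $[s,t]$ contributes at
most $K$. The loop consists of two partial blocks and possibly some full ones. Either the
partial blocks have total length above $r$, or a full block is present. In both cases the sum over the
lengths of the partial blocks is at most $K_m\beta(r)$.
\end{proof}

For sequences $\pa,\pb$ of $r$ steps, let $M_{n,r}(\pa,\pb;k)$ be the contribution to
$\widehat A_n(k)$ of the paths that begin with $\pa$ and end with $\pb$. Let
$J_r(\pb,\pa)\in[0,1]$ be the factor $J$ for $\pb$ followed by $\pa$. We usually suppress $k$
and write $J$ for $J_r$. The Fourier transform of $\tA_N$ is the sum of the entries of
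$M_{n_1,r}J\cdots JM_{n_m,r}$.

Let $\|M\|$ be the sum of the moduli of the entries of $M$, so that
$\|MJM'\|\le\|M\|\|M'\|$. The deviation from rank one is measured by the exterior square
\[
M^\wedge(\pa\pa',\pb\pb')=\tfrac12\bigl[M(\pa,\pb)M(\pa',\pb')-M(\pa,\pb')M(\pa',\pb)\bigr].
\]
It satisfies $\|M^\wedge-M'^\wedge\|\le(\|M\|+\|M'\|)\|M-M'\|$. Writing out the entries gives
\begin{gather}
(MJM')^\wedge=M^\wedge(J\otimes J)M'^\wedge,\label{w1}\\
\|MJM-\tr(MJ)M\|\le2\|M^\wedge\|,\label{w2}\\
\bigl|\langle f,Mg\rangle\langle f',Mg'\rangle-\langle f,Mg'\rangle\langle f',Mg\rangle\bigr|
\le2\|M^\wedge\|,\label{w3}
\end{gather}
where the pairing is bilinear and the four vectors have entries of modulus at most one.

The numbers $4,16,64,\dots$ are called \emph{scales}. For a scale $n$ put $M_n=M_{n,n/4}$ and
\[
\theta_n=\tr(M_nJ),\quad\rho_n=\|M_n\|,\quad\sigma_n=\|M_n^\wedge\|,\quad
\Delta_n=\beta(n/4)+\sup_k\sigma_n(k).
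\]
Note that $|\theta_n|\le\rho_n\le K$, and that $\theta_n$ is the Fourier transform of a
nonnegative measure on the even sites.

\begin{lem}\label{l:conv}
For scales $n$, all $N\ge2n$ and all $i,j\ge0$, uniformly in $k$,
\begin{gather}
\widehat A_{N+n}=\theta_n\widehat A_N+O(\Delta_n),\label{c1}\\
\widehat A_{2n+i+j}\widehat A_{2n}=\widehat A_{2n+i}\widehat A_{2n+j}+O(\Delta_n),\label{c2}\\
\theta_{4n}=\theta_n^4+O(\Delta_n),\qquad\theta_n(0)=1+O(\Delta_n),\label{c3}\\
\rho_{4n}\le K|\theta_n|+K\Delta_n,\qquad\sigma_{4n}\le K\sigma_n^2+K\beta(n/4).\label{c4}
\end{gather}
\end{lem}

\begin{proof}
We use Lemma \ref{l:chain} with range $n/4$. For \eqref{c1}, compare the chains with block
lengths $(n,n,N-n)$ and $(n,N-n)$ by means of \eqref{w2}. For \eqref{c2}, apply \eqref{w3} to the
middle block of the chains $(n/2+i,n,n/2+j)$. Averaging \eqref{c1} at $k=0$ over
$N=2n,3n,\dots$ and using Lemma \ref{l:mass} gives the second part of \eqref{c3}.

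The chain $(n,n,n,n)$ gives $\|M_{4n}-FJM_nJM_nJF'\|\le K\beta(n/4)$. Here $F,F'$ record the
whole first and last block, and have norm $a_n$. Now \eqref{c4} follows from \eqref{w2} and
\eqref{w1}. In $\theta_{4n}$ we can also replace the factor $J_n$ between the last and the first
block by $J_{n/4}$, at a cost of $K\beta(n/4)$. Thus
$\theta_{4n}=\tr((M_nJ)^4)+O(\Delta_n)$, and \eqref{w2} completes the proof.
\end{proof}

\subsection{Loss of Memory}

The next lemma is proved in Appendix \ref{a:glue}. Let $D$ be the uniform distribution on the
unit vectors, and let $\mathsf M_{\pa\pb}$ be the measure with Fourier transform
$M_n(\pa,\pb;\cdot)$.

\begin{lem}\label{l:glue}
For each $\epsilon>0$ there is $c_\epsilon=c_\epsilon(\lambda,h)>0$ with the following property. For all
large scales $n$ there are probability vectors $p,p'$ and nonnegative measures $\nu_{\pa\pb}$ on $\Zd$, of
masses $\nu(\pa,\pb)$, such that
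\[
M_n(0)\le K\,p\otimes p',\qquad\nu\le p\otimes p',\qquad\|\nu\|\ge1-\epsilon,\qquad
\mathsf M_{\pa\pb}\ge c_\epsilon\,\nu_{\pa\pb}*D .
\]
\end{lem}

\begin{prop}\label{p:mix}
Along the scales, $\Delta_n\to0$, and $\sup_{|k|_*\ge k_0}\rho_n(k)\to0$ for each $k_0>0$.
\end{prop}

\begin{proof}
Consider nonnegative matrices with $S=X+Y$ and $S\le LY+E$, where $L$ is a number and
$\|E\|\le K\epsilon$. Suppose that $\|(SJ)^{j-1}S\|\le K$ for $j\le m$. Then
\begin{equation}\label{abstract}
\|(XJ)^{m-1}X\|\le KL/m+K\epsilon .
\end{equation}
Indeed, bound the $j$th factor $X$ by $LY+E$ and average over $j$. The $m$ products
containing one $Y$ are distinct terms in the expansion of $(SJ)^{m-1}S$.

We apply this twice, with $m$ fixed and $n$ large. First let $S=M_n(0)$ and
$X=|M_n(k)|$ entrywise. The bound on the powers of $S$, with $K$ independent of $m$, follows from
Lemmas \ref{l:mass} and \ref{l:chain}. Lemma \ref{l:glue} gives
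$Y\ge c_\epsilon(1-|\widehat D(k)|)\nu$. So for $|k|_*\ge k_0$ we can take $L$ independent of $k,m,n$.

Next let $k=0$ and use $J\otimes J$ in place of $J$. Let $S$ be the mean and $Y$ the minimum of the two
products in the definition of $M_n^\wedge$, so that $X=|M_n^\wedge|$. The norms of the powers of $S$
are the squares of the previous ones. With $\Pi=p(\pa)p(\pa')p'(\pb)p'(\pb')$, Lemma
\ref{l:glue} gives $S\le K\Pi$ and $\Pi\le c_\epsilon^{-2}Y+E$ with $\|E\|\le4\epsilon$.

Now let $N=2mn$ be a scale, and put $H=(M_nJ)^{m-1}M_n$. The chain $(N/4,n,\dots,n,N/4)$ shows that
\[
\rho_N\le K\|H\|+K_m\beta(n/4),\qquad\sigma_N\le K\|H^\wedge\|+K_m\beta(n/4).
\]
Insert \eqref{abstract} and let $n\to\infty$, $m\to\infty$, $\epsilon\to0$ in this order. This proves the
claim on $\rho$, and also $\sigma_n(0)\to0$.

Choose a scale at which $\sigma_n(0)$ and $\beta(n/4)$ are small. By continuity $\sigma_n$ is
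small on some set $|k|_*\le k_0$, and \eqref{c4} then gives uniform convergence to zero on this
set. Outside it we use $\sigma_n\le\rho_n^2$.
\end{proof}

\section{Decay Estimates}\label{s:decay}

\subsection{A Criterion on One Scale}

\begin{prop}\label{p:crit}
There is $\tau_0=\tau_0(d,b)>0$ with the following property. Suppose that for some scale $n_0$
\begin{equation}\label{crit}
\Delta_{n_0}<\tau_0\quad\text{and}\quad\sup_{|k|_*\ge1}\rho_{n_0}(k)<\tau_0 .
\end{equation}
Then for all $N\ge1$ and all scales $n\ge n_0$,
\begin{equation}\label{decay}
\|A_N\|_\infty\le K'N^{-d/2},\quad\Delta_n\le K'\eta_n,\quad
\rho_n(k)\le K'\bigl(e^{-c'n|k|_*^2}+\eta_n\bigr).
\end{equation}
Moreover $|\theta_n(k)|\le\theta_n(0)e^{-c'n|k|^2}$ in an $n$-dependent neighbourhood of $0$. The
constants $K',c'>0$ depend only on $d,b,n_0$.
\end{prop}

\begin{proof}
We choose first $T\ge1$ large, then $\tau>0$ small, and then $\tau_0$ small, all in terms of $d,b$. By
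\eqref{c4} we can arrange that for all $n\ge n_0$
\begin{equation}\label{contract}
\Delta_n\le\tau^2,\qquad\sigma_{4n}\le4^{-d}\sigma_n+K\beta(n/4).
\end{equation}

\emph{Step 1: spreading.} Define $\psi_n$ by $e^{-\psi_n(k)}=|\theta_n(k)/\theta_n(0)|^2$. This is the
characteristic function of a symmetric law. Hence
\begin{equation}\label{double}
\psi_n(k)\ge1-e^{-\psi_n(k)}\ge4^{-i}\bigl(1-e^{-\psi_n(2^ik)}\bigr)\qquad(i\ge0).
\end{equation}
Let $0<\tau_n\le\tau$ be any sequence with $\Delta_n\le\tau_n^2$. We claim that
\begin{equation}\label{spread}
\psi_n(k)\ge\min(\varsigma_n|k|_*^2,T),\qquad\text{where }\varsigma_{n_0}=\tfrac18,\quad
\varsigma_{4n}=4\varsigma_n(1-K_T\tau_n).
\end{equation}
We may take $k\in V$. For $n=n_0$ and $|k|\ge1$ the claim follows from \eqref{crit}. For smaller
$k$ use \eqref{double} with $1\le|2^ik|<2$.

Assume the claim at scale $n$ and put $y=\min(\varsigma_n|k|^2,T)$. If $y\ge\tau_n/4$, then
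\eqref{c3} gives $e^{-\psi_{4n}}\le e^{-4y}+K\tau_n^2$, and therefore
$\psi_{4n}\ge4y(1-Ke^{4T}\tau_n)$. If $0<y<\tau_n/4$, choose $i$ with
$\tau_n/4\le4^iy<\tau_n$. Then $|2^ik|\le1$. The previous case at $2^ik$ and \eqref{double} give
$\psi_{4n}(k)\ge4y(1-K_T\tau_n)$. This proves \eqref{spread}.

\emph{Step 2: the supremum norm.} By \eqref{spread} and \eqref{c1}, our choice of constants ensures that
\begin{equation}\label{small}
|\theta_n(k)|\le2^{-d},\quad|\widehat A_N(k)|\le2^{-d}\qquad
\text{if }\varsigma_n|k|_*^2\ge T\text{ and }N\ge3n .
\end{equation}
Suppose that $\varsigma_n\ge c'n^\gamma$ with $0<\gamma\le1$. Apply Parseval's identity to the right side of
$A_N\le A_{\lfloor N/2\rfloor}*A_{\lceil N/2\rceil}$, and use \eqref{small} with $n\asymp N$ for the first
factor. The remaining frequencies have volume $O(N^{-\gamma d/2})$, so
\[
\|A_N\|_2\le2^{-d}\|A_{\lceil N/2\rceil}\|_2+K'N^{-\gamma d/4}.
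\]
By induction $\|A_N\|_2\le K'N^{-\gamma d/4}$. The same convolution bound then gives
$\|A_N\|_\infty\le K'N^{-\gamma d/2}$.

\emph{Step 3: improving the exponent.} First take $\tau_n=\tau$. For small $\tau$ this allows
$\gamma=9/10$, so $\|A_N\|_\infty\le K'N^{-9/4}$. By \eqref{beta2} and \eqref{contract},
$\Delta_n\le K'n^{-1/4}$. Now take $\tau_n=\min(\tau,K'n^{-1/8})$, which is summable over the scales.
This allows $\gamma=1$, and we obtain the first two bounds in \eqref{decay} and the last assertion.

Finally fix $k\in V\setminus\{0\}$, and let $m\ge n_0$ be the first scale with $\varsigma_m|k|^2\ge T$. Then
$m|k|^2\le K'$. For $n\ge m$ put $y_n=(|\theta_n|-2^{-dn/m})_+$. By \eqref{c3} and \eqref{small},
$y_m=0$ and $y_{4n}\le4^{-d}y_n+K\Delta_n$. Thus $|\theta_n|\le2^{-dn/m}+K'\eta_n$. With \eqref{c4} this
gives the bound on $\rho_n$, which is trivial for $n\le m$.
\end{proof}

\subsection{Dependence on the Parameters}

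The following continuity argument is in the spirit of \cite{Sl}.

\begin{prop}\label{p:open}
The set $\GG$ is open. The conclusions of Proposition \ref{p:crit} hold uniformly for
$(\lambda,h)$ in compact subsets of $\GG\times\mathbb R^d$.
\end{prop}

\begin{proof}
Let $\lambda_0\in\GG$ have connective constant $\mu_0$ and bubble $B_0=B(1/\mu_0)$. Put $b=B_0+1$.
At $\lambda_0$ we have $\Lambda(se_1)>\Lambda(0)$ for $s>0$. Otherwise Lemma \ref{l:mass} and symmetry would make
the measures $\mu_0^{-n}C_n$ tight. But they have mass at least one and tend to zero pointwise.

We always have $\|G_R\|_2^2\le B(z)-\|G-G_R\|_2^2$. Let $b_R$ be the value of the right side at
$(\lambda_0,0)$, so that $b_R\to0$. Choose $R$, then $\epsilon\in(0,1)$, and then $n_0$, such that with
the constant of \eqref{beta1}
\[
K(b_R+\epsilon)^{1/2}+KR^2(b_{n_0/8}+\epsilon)^{1/2}<\tau_0/2 .
\]
By Proposition \ref{p:mix} we may assume that \eqref{crit} holds at $(\lambda_0,0)$ with $\tau_0/2$ in place of $\tau_0$.

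Suppose that $(\lambda_j,h_j)\to(\lambda_0,h_\infty)$ and that $B(z_j)\le B_0+\epsilon$ at these parameters. Since
$|\frac1n\log Z_n-\Lambda|\le K/n$ there, $z_j$ converges to the value $z_\infty$ of $z$ at the limit. So
all quantities involving paths of bounded length converge. By the choices above we conclude:

$(*)$ If $h_\infty=0$, then \eqref{crit} holds at $(\lambda_j,h_j)$ for large $j$.

We claim that $B(1/\mu)\le B_0+\epsilon$ near $\lambda_0$. If not, there are $\lambda_j\to\lambda_0$ and subcritical
$z_j$ with $B(z_j)=B_0+\epsilon$. The $z_j$ are bounded away from $0$, as $B(z)\le(1-2dz)^{-2}$ for small $z$. Hence
$z_j=e^{-\Lambda(h_j)}$ for a bounded sequence $h_j=s_je_1$, which we may assume to converge.
If $h_\infty\ne0$, then $c_mz_\infty^m<1$ for some $m$, so $c_nz_j^n$ decays exponentially, uniformly for large $j$. If
$h_\infty=0$, then $(*)$ gives $\|g_n\|_\infty\le K'n^{-d/2}$ uniformly. In both cases dominated convergence in
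$B(z)=\sum_{i,l}g_i*g_l(0)$ gives $B(z_j)\to B(z_\infty)\le B_0$, a contradiction.

Thus $\GG$ is open, and $\Lambda$ is jointly continuous on $\GG\times\mathbb R^d$. By $(*)$ with $h_j=0$, we have
$\beta(r)\to0$ uniformly for $\lambda$ near $\lambda_0$. This is also uniform in $h$, because $z\le1/\mu$. So by
Proposition \ref{p:mix}, each point of $\GG\times\mathbb R^d$ has a neighbourhood on which \eqref{crit} holds with
a common $n_0$. Compactness finishes the proof.
\end{proof}

\section{Local Estimates}\label{s:local}

From now on $\lambda$ ranges over a compact subset of $\GG$ and $h$ over a ball. Constants may depend on
these sets, and scales are larger than a suitable constant $n_1$. Let $\vartheta_n$ be the entire function,
independent of $h$, for which $\theta_n(k)=\vartheta_n(h+ik)e^{-n\Lambda(h)}$.

\subsection{Gaussian Bounds}

\begin{lem}\label{l:curv}
$\Lambda$ is differentiable. With $v=\nabla\Lambda(h)$ we have
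$0\le\Lambda(h+t)-\Lambda(h)-v\cdot t\le K|t|^2$ for $|t|\le1$.
\end{lem}

\begin{proof}
Put $F(t)=\Lambda(h+t)+\Lambda(h-t)-2\Lambda(h)\in[0,2|t|]$. By convexity it suffices to show
$F(t)\le K|t|^2$. The ratio $\vartheta_n(h+t)\vartheta_n(h-t)/\vartheta_n(h)^2$ equals
$\mathbb E\cosh(t\cdot Y)$ for a random vector $Y$. By \eqref{c3} it also equals
$e^{nF(t)}(1+O(n^{-1/2}))$. Since $\cosh(y/2)-1\le(\cosh y-1)/4$, we get
\[
F(t/2)\le\tfrac14F(t)+K\bigl(nF(t)^2+n^{-3/2}\bigr)\qquad\text{if }nF(t)\le1 .
\]
For small $t$ with $F(t)>0$ choose $n\asymp F(t)^{-4/5}$. Then
$F(t/2)\le\frac14F(t)(1+K|t|^{1/5})$, and this also holds if $F(t)=0$. Iteration gives the claim.
\end{proof}

Let $\Phi_j(y)=(1+j)^{-d/2}e^{-c|y|^2/(1+j)}$. For a bounded number of factors of total length $j$,
\begin{equation}\label{upper}
A_{j_1}*\dots*A_{j_m}(x)\le K\Phi_j(x-jv).
\end{equation}
To see this we may assume $|x|\le j$. Apply \eqref{decay} to the longest factor at the tilt $h+t$, with
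$t$ a small multiple of $(x-jv)/j$, and use Lemma \ref{l:curv}.

We call chains \emph{regular} if they have a bounded number of blocks, at least three, and range
$r\ge cN$. There are $j+1$ pairs with $t-s=N-j$. So for regular chains \eqref{union} and \eqref{upper} give
\begin{equation}\label{pointwise}
0\le\tA_N(x)-A_N(x)\le KN^{-d/2}\sum_{j\le N-r}(j+1)\Phi_j(x-jv).
\end{equation}
If $h=0$ or $x=Nv$, this is at most $KN^{-d/2}(1+|x|)^{4-d}$.

\subsection{Analytic Approximation}

For $\xi\in\mathbb C^d$ put
\[
\Theta_n(\xi)=\vartheta_n(h+\xi)e^{-n(\Lambda(h)+v\cdot\xi)},\qquad
W_N(\xi)=Z_N(h+\xi)e^{-N(\Lambda(h)+v\cdot\xi)}.
\]
Let $|\xi|=O(n^{-1/2})$ and $N=O(n)$. These functions differ from $\theta_n$ and $\widehat A_N$, taken at the tilt
$h+\operatorname{Re}\xi$ and at $k=\operatorname{Im}\xi$, by the $n$th and $N$th power of one factor. By Lemma
\ref{l:curv} these powers are bounded. So $\Theta_n$ and $W_N$ are bounded and satisfy \eqref{c1}--\eqref{c3} with errors
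$O(\eta_n)$.

Let $L=4d+16$. By Cauchy's estimate, $\Theta_n$ and $W_N$, $N\le Ln$, stay close to their positive values at $0$
on a ball $|\xi|\le c_0n^{-1/2}$. There we define
\[
\ell_n=n^{-1}\log\Theta_n,\qquad f_n=\log W_{2n}-2n\ell_n .
\]
Apply Lemma \ref{l:add} to $i\mapsto\log W_{2n+i}-\log W_{2n}$. Together with \eqref{c1}--\eqref{c3} it gives
\begin{equation}\label{affine}
\begin{gathered}
\log W_N=f_n+N\ell_n+O(\eta_n)\qquad(2n\le N\le Ln),\\
\ell_{4n}=\ell_n+O(\eta_n/n),\qquad f_{4n}=f_n+O(\eta_n).
\end{gathered}
\end{equation}
So Lemma \ref{l:taylor} applies to $\ell_n$ with $p=d-2$ and to $f_n$ with $p=d-4$. Let $P_n$ and $Q_n$ be their Taylor
polynomials of these degrees. They have real coefficients.

In particular $n^{-1}\log\vartheta_n\to\Lambda$ locally in $C^2$, and
$\nabla^2\ell_n(0)=\Sigma(h)+O(\eta_n)$. The last assertion of Proposition \ref{p:crit} gives
$\Sigma(h)\ge c\,\mathrm{Id}$. Also $f_n(0)=\log\alpha(h)+O(\eta_n)$ for some $\alpha(h)\in[1,K]$, and therefore
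$a_N=\alpha(h)+O(\eta_N)$.

Let $m=d+3$. For large $N$ let $n$ be the scale with $(m+1)n\le N<4(m+1)n$. The \emph{standard chain} has range
$n/4$ and consists of $m$ blocks of length $n$, followed by one of length $N-mn$.

\begin{lem}\label{l:fourier}
For the standard chain and $k\in V$,
\[
\widehat{\tA}_N(k)e^{-iNv\cdot k}=1_{\{|k|\le n^{-1/4}\}}e^{Q_n(ik)+NP_n(ik)}
+O\bigl(\eta_ne^{-cn|k|^2}+\eta_n^{d+2}\bigr).
\]
\end{lem}

\begin{proof}
For $|k|\le n^{-1/4}$, Lemma \ref{l:taylor} gives $\operatorname{Re}nP_n(ik)\le K-cn|k|^2$ and
$|Q_n(ik)|\le K$. Fix $k$, and for scales $n\le|k|^{-4}$ put
\[
X_n=|\Theta_n(ik)-e^{nP_n(ik)}|+\max_{2n\le N\le Ln}|W_N(ik)-e^{Q_n(ik)+NP_n(ik)}| .
\]
We claim that $X_n\le K\eta_n$. This is trivial for $n=n_1$. For $\sqrt n|k|\le c_0/2$ it follows from
\eqref{affine} and Lemma \ref{l:taylor}.

To pass from $n$ to $4n$, use $\Theta_{4n}=\Theta_n^4+O(\eta_n)$ and
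$W_N=\Theta_n^jW_{N-jn}+O(\eta_n)$, where $2n\le N-jn<3n$ and $2\le j\le4L$. These relations hold at $\xi=ik$ for all real $k$.
Replacing $P_n,Q_n$ by $P_{4n},Q_{4n}$ costs at most $K\eta_n(1+\sqrt n|k|)^de^{-cn|k|^2}\le K\eta_n$. So by \eqref{decay}
\[
X_{4n}\le K(e^{-cn|k|^2}+\eta_n)X_n+K\eta_n .
\]
Among the scales with $\sqrt n|k|>c_0/2$, the coefficient of $X_n$ exceeds $4^{-d}$ only a bounded number of
times. The claim follows.

For the standard chain, \eqref{w2} and Lemma \ref{l:chain} give
\[
\widehat{\tA}_N=\theta_n^{m-1}\widehat A_{N-(m-1)n}+O(\eta_n\rho_n^{m-2}).
\]
For $|k|\le n^{-1/4}$, replace the $m$ factors one at a time, using the claim and \eqref{decay}. For larger $k$ use
$\rho_n\le K\eta_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Part (a) and the first assertions of (b) have been proved. Let $\|x\|_1\le(1-\epsilon)N$. Since
$\Lambda(h)-h\cdot x/N\ge\epsilon\|h\|_\infty$, the equation $\nabla\Lambda(h)=x/N$ has a solution in a fixed ball, and it is unique.
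By Lemma \ref{l:taylor},
\[
Q_n(ik)+NP_n(ik)=\log\alpha(h)-\tfrac N2k\cdot\Sigma(h)k+R_1(k)+iR_2(k),
\]
where $R_1$ is real and even, $R_2$ is real and odd, and
$|R_1|+R_2^2\le K\varepsilon(n)(1+\sqrt n|k|)^{2d}$. In the inversion integral at $x=Nv$ we may replace $e^{iR_2}$ by
$\cos R_2$. Hence Lemma \ref{l:fourier} gives
\[
\tA_N(x)=2\alpha(h)\det(2\pi N\Sigma(h))^{-1/2}\bigl(1+O(\varepsilon(N))\bigr).
\]
With \eqref{pointwise} this is \eqref{saddle}. Bounded $N$ are covered by enlarging the constant.

For small $h\ne0$ choose a scale $n\asymp|h|^{-2}$ with $|h|\le c_0n^{-1/2}/4$. Take $\ell_n,f_n$ with base point
$0$, so that they are even. Then $\log\alpha(h)=f_n(h)+O(\eta_n)$ and $\Sigma(h)=\nabla^2\ell_n(h)+O(\eta_n)$. Lemma
\ref{l:taylor} and Cauchy's estimate give
\begin{equation}\label{modulus}
|\alpha(h)-\alpha|+|\Sigma(h)-\delta\,\mathrm{Id}|\le K\varepsilon(|h|^{-2}).
\end{equation}
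Consequently $I(v)=|v|^2/2\delta+O(|v|^2\varepsilon(|v|^{-2}))$. So for $|x|\le n^{3/5}$, \eqref{saddle} shows that
$C_n(x)/c_n$ equals $2\varphi_{\delta n}(x)$ up to a relative error
\[
O\bigl(\varepsilon(n)(1+|x|^2/n)^2+(1+|x|)^{4-d}\bigr).
\]
For larger $x$, both terms on the left of \eqref{gauss} are at most $K\varepsilon(n)\varphi_{\nu n}(x)$ by
\eqref{upper}, if $\nu$ is large. This proves \eqref{gauss}.

The bound \eqref{gauss} implies \eqref{BR}. Indeed, $(1+|x|)^{4-d}\le Kn^{-1/2}$ if $|x|\ge\sqrt n/2$ or $n=1$, and otherwise
$\sum_{j\le n/2}j\varphi_{\nu j}(x)\ge c(1+|x|)^{4-d}$. Conversely, \eqref{BR} gives $\|g_n\|_1\le K$ and
$\|g_n\|_\infty\le Kn^{-d/2}$ at $h=0$. Hence $B(1/\mu)\le K\sum_{i,j}(1+i+j)^{-d/2}<\infty$.
\end{proof}

\section{The Contribution of a Long Loop}\label{s:loops}

In this section and the next we fix $\lambda\in\GG\setminus\{0\}$ and $h=0$. We write
$q=\delta\,\xi\cdot\xi/2$. The functions $\xi\mapsto W_N(\xi/\sqrt N)$ are locally bounded, and they converge near
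$0$ by \eqref{affine} and Lemma \ref{l:taylor}. By Vitali's theorem,
\begin{equation}\label{vitali}
W_N(\xi)=\alpha e^{Nq}+o(1)\qquad\text{uniformly for bounded }\sqrt N\xi .
\end{equation}

\begin{lem}\label{l:pattern}
For fixed $R,\pa,\pb$ there is a constant $\alpha_{\pa\pb}$ such that, as $N\to\infty$,
\[
\sup_{k\in V}\bigl|M_{N,R}(\pa,\pb;k)-\alpha_{\pa\pb}e^{-N\delta|k|^2/2}\bigr|\to0 .
\]
\end{lem}

\begin{proof}
If $\sqrt N|k|\to\infty$, the chain $(n,n,N-2n)$ with $n\asymp N$ gives
$\|M_{N,R}\|\le K\rho_n+K\eta_n\to0$. So let $\sqrt Nk$ be bounded, and fix a scale $n\ge2R$. Apply \eqref{w3} to the
middle block of the chains $(n/2,n,N-3n/2)$ and $(n/2,n,n/2)$, and then to their mirror images. With a dot denoting
summation,
\begin{align*}
M_{N,R}(\pa,\pb)\widehat A_{2n}&=M_{2n,R}(\pa,\cdot)M_{N,R}(\cdot,\pb)+O(\eta_n),\\
M_{N,R}(\cdot,\pb)\widehat A_{2n}&=M_{2n,R}(\cdot,\pb)\widehat A_N+O(\eta_n).
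\end{align*}
Since $k\to0$, \eqref{vitali} gives the assertion up to $O(\eta_n)$, with a constant that depends on $n$.
These constants therefore form a Cauchy sequence, and we let $n\to\infty$.
\end{proof}

The definition of omitted pairs makes sense for real times. Let $\mm(l)$ be the Lebesgue measure of the set of
$s\in[0,N-l]$ for which $(s,s+l)$ is omitted.

\begin{prop}\label{p:loop}
There is $u>0$ such that for every sequence of regular chains, if $|x|\to\infty$ and $|x|=O(\sqrt N)$,
\begin{equation}\label{loop1}
\tA_N(x)-A_N(x)=2\alpha u\int_0^N\mm(l)l^{-d/2}\varphi_{\delta(N-l)}(x)\,dl
+o\bigl(N^{-d/2}|x|^{4-d}\bigr).
\end{equation}
Moreover $\widetilde W_N(\xi)=\sum_x\tA_N(x)e^{\xi\cdot x}$ satisfies, uniformly for bounded $\sqrt N\xi$,
\begin{equation}\label{loop2}
\widetilde W_N(\xi)-W_N(\xi)=\alpha u\int_0^N\mm(l)l^{-d/2}e^{(N-l)q}\,dl+o(\eta_N).
\end{equation}
\end{prop}

\begin{proof}
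For a function $F$ of the path write $[F]=\mu^{-N}\sum_{\omega(N)=x}F(\omega)$. Order the omitted pairs
lexicographically. Let $w_{st}$ be $\tilde w$ times the factors $1-\lambda U_{s't'}$ of the omitted pairs preceding
$(s,t)$. Then
\begin{equation}\label{tele}
\tA_N(x)-A_N(x)=\lambda\sum_{(s,t)\text{ omitted}}[U_{st}w_{st}].
\end{equation}
For an omitted pair write $l=t-s\asymp N$ and $j=N-l$. By \eqref{upper},
\begin{equation}\label{dom}
[U_{st}w_{st}]\le KN^{-d/2}\Phi_j(x).
\end{equation}

\emph{Step 1: a second intersection.} Identify $s$ with $t$ in the time interval. This gives a graph consisting of a
cycle of length $l$ and two legs of total length $j$. Let dist be the distance in this graph. Cut $[0,N]$ into boundedly
many pieces, with $s$, $t$ and the times $t_i$ among the cut points. Let $w_0$ be the product of the weights of the pieces. We
claim that for $R\ge0$
\begin{equation}\label{second}
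\sum_{(s',t')}[U_{st}U_{s't'}w_0]\le Kl^{-d/2}(1+j)^{-d/2}\bigl((1+R)^{2-d/2}+|x|^{4-d}\bigr),
\end{equation}
where the sum is over the pairs with $\operatorname{dist}(s',t')\ge R$ that do not lie in a common piece. We cut also at
$s',t'$ and use \eqref{upper}. There are three cases.

If both times are on the cycle, at distance $i\le l/2$, then the shorter arc contains a cut point. So there are at most
$K(1+i)$ such pairs. Each contributes at most $K(1+i)^{-d/2}l^{-d/2}(1+j)^{-d/2}$.

If both times are on the legs, at distance $i$, there are at most $K(1+\min(i,j-i))$ pairs. Each contributes at most
$Kl^{-d/2}(1+i)^{-d/2}\Phi_{j-i}(x)$. The ranges $i\le j/2$ and $i>j/2$ give the two terms of \eqref{second}.

If one time is on a leg and one on the cycle, at distances $i$ and $i'\le l/2$ from $s$, the contribution is at most
\[
Kl^{-d/2}\sum_y\Phi_i(y)\Phi_{i'}(y)\Phi_{j-i}(x-y).
\]
For $i\le j/2$ the sum over $y$ is at most $K(1+j)^{-d/2}(1+i+i')^{-d/2}$, and we sum over $i+i'\ge R$. For $i>j/2$ it is at
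most $K(1+j)^{-d/2}\Phi_{i'}*\Phi_{j-i}(x)$, and $\sum_{i',i''}\Phi_{i'}*\Phi_{i''}(x)\le K|x|^{4-d}$. This proves
\eqref{second}.

\emph{Step 2: a typical loop.} Call a sequence of omitted pairs \emph{typical} if $l$ is even,
$s\asymp N-t\asymp|x|^2$, and $(s,t)$ has distance at least $\sqrt N$ from the set of retained pairs. We claim that there is
$\gamma\ge0$, the same for all chains and all typical sequences, with
\begin{equation}\label{typical}
[U_{st}w_{st}]=(\gamma+o(1))\,4\varphi_{\delta l}(0)\varphi_{\delta j}(x).
\end{equation}
Divide each of $[0,s]$, $[s,t]$ and $[t,N]$ into three nearly equal parts, and fix $R$. Let $w^R$ be the product of
$1-\lambda U_{s't'}$ over the pairs that lie in one of the nine parts, or that occur in $w_{st}$ and have
$\operatorname{dist}\le R$. Apply \eqref{second} to the common refinement of the parts and the blocks. Both weights contain all
pairs inside a piece, and they contain the same pairs with $\operatorname{dist}\le R$. So $[U_{st}w_{st}]$ and $[U_{st}w^R]$ differ by
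at most the right side of \eqref{second}.

For large $N$, a pair with $\operatorname{dist}\le R$ has either $t'-s'\le R$ or $|s'-s|+|t'-t|\le R$. Pairs of the first kind always occur in
$w_{st}$. Pairs of the second kind occur exactly when they precede $(s,t)$. Hence, on $\{U_{st}=1\}$, $w^R$ is the product of the weights
of the nine parts and a fixed function of their first and last $R$ steps.

Once these steps are prescribed, the sum factorizes into a threefold convolution at $0$ and a sixfold convolution at $x$. In
their Fourier integrals we replace the factors one at a time by the Gaussians of Lemma \ref{l:pattern}. The error is
$o(1)$ times the $L^2$ norms of two other factors. By \eqref{decay} it is $o(l^{-d/2})$ and $o(j^{-d/2})$, respectively. Thus
\eqref{typical} holds for $w^R$, with a constant $\gamma_R$. By \eqref{second} the $\gamma_R$ form a Cauchy sequence, and
\eqref{typical} holds with their limit.

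\emph{Step 3: summation.} Consider the pairs for which $s$ or $N-t$ lies outside
$[\epsilon|x|^2,|x|^2/\epsilon]$. By \eqref{dom} they contribute to \eqref{tele} at most $N^{-d/2}|x|^{4-d}$ times a factor which, in the limit, vanishes
with $\epsilon$. The same is true for the integral in \eqref{loop1}. There are $O(N^{3/2})$ omitted pairs within
distance $\sqrt N$ of a retained one. They have $j\ge cN$ and contribute $O(N^{3/2-d})$, which is negligible.

For all other pairs with even $l$, \eqref{typical} holds uniformly, and pairs with odd $l$ contribute nothing. The resulting Riemann
sum gives \eqref{loop1} with
\[
u=\lambda\gamma\,\alpha^{-1}(2\pi\delta)^{-d/2}.
\]
To get \eqref{loop2}, multiply by $e^{\xi\cdot x}$ and sum over $x$. By \eqref{pointwise}, the contribution of
$|x|\notin[\epsilon\sqrt N,\sqrt N/\epsilon]$ is an arbitrarily small multiple of $\eta_N$.

\emph{Step 4: positivity.} Take four equal blocks, $r=N/4$, and $|x|\asymp\sqrt N$. Let $X=\sum U_{st}$, summed over
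$s\in[N/10,N/5]$ and $t\in[4N/5,9N/10]$. All these pairs are omitted.

Step 2 applies equally to $\tilde w$ in place of $w_{st}$, with another constant. Now $w^R$ contains no pairs of the second kind, so
its factorization is valid for all paths. The new constant $\gamma_R$ is then the limit of the unconstrained sum
$\mu^{-N}\sum_\omega w^R(\omega)\ge a_N\ge1$. Hence $[X\tilde w]\ge cN^{2-d}$. On the other hand, \eqref{second} with $R=0$ gives
$[X^2\tilde w]\le KN^{2-d}$. By the Cauchy--Schwarz inequality,
\[
\tA_N(x)-A_N(x)\ge\lambda\,[1_{\{X\ge1\}}\tilde w]\ge\lambda\frac{[X\tilde w]^2}{[X^2\tilde w]}\ge c\lambda N^{2-d}.
\]
Comparison with \eqref{loop1} shows that $u>0$.
\end{proof}

\section{Identification of the Correction}\label{s:ident}

Define the entire function
\[
E_N(q)=\fp_0^N(N-l)\,l^{-d/2}e^{-lq}\,dl .
\]
It is $O(\eta_N^*)$ for bounded $Nq$. Below we use the branch of the logarithm that is close to $\log\alpha+Nq$, as
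\eqref{vitali} permits.

\begin{prop}\label{p:laplace}
There are real even polynomials $P=q+O(|\xi|^4)$ and $Q=\log\alpha+O(|\xi|^2)$, of degrees less than $d-2$ and $d-4$,
such that uniformly for bounded $\sqrt N\xi$
\begin{equation}\label{laplace}
\log W_N(\xi)=NP(\xi)+Q(\xi)-uE_N(q)+o(\eta_N^*).
\end{equation}
\end{prop}

\begin{proof}
Let $n$ be a scale and $0\le i,j\le16n$. Consider the chain $(n+i,n,n,n+j)$ of range $n/4$ and length
$N=4n+i+j$, and write $\widetilde W^{ij}$ for its Laplace transform. The two middle blocks satisfy
$\|(M_nJM_n)^\wedge\|\le K\eta_n^2$. So \eqref{w3}, at the tilt $\operatorname{Re}\xi$, gives
\begin{equation}\label{rankone}
\widetilde W^{ij}\widetilde W^{00}=\widetilde W^{i0}\widetilde W^{0j}+O(\eta_n^2).
\end{equation}
For this chain
\[
\mm(l)=(N-l)_+-(n+i-l)_+-(n+j-l)_+-\mm_0(l),
\]
where $\mm_0$ does not depend on $i,j$. Put $L_N=\log W_N+uE_N(q)$. By \eqref{loop2} and \eqref{vitali},
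\[
\log\widetilde W^{ij}=L_N-uE_{n+i}(q)-uE_{n+j}(q)-u\,\fp_0^\infty\mm_0(l)l^{-d/2}e^{-lq}dl+o(\eta_n).
\]
In \eqref{rankone} the three middle terms cancel, so
\[
L_{4n+i+j}-L_{4n+i}-L_{4n+j}+L_{4n}=o(\eta_n).
\]
Let $\ell_n^*=(L_{5n}-L_{4n})/n$ and $f_n^*=L_{4n}-4n\ell_n^*$. By Lemma \ref{l:add},
\[
L_N=f_n^*+N\ell_n^*+o(\eta_n)\qquad(4n\le N\le20n).
\]
In particular $\ell_{4n}^*-\ell_n^*=o(\eta_n/n)$ and $f_{4n}^*-f_n^*=o(\eta_n)$.

Now apply the second form of Lemma \ref{l:taylor}, with $p=d-2$ and $p=d-4$. The Taylor terms of degree less than $p$ converge, and
their limits define $P$ and $Q$. All functions involved are even in $\xi$. So the term of degree $p$ vanishes for odd $d$, and its
coefficients are $o(\log n)$ for even $d$. This proves \eqref{laplace}. The leading terms of $P$ and $Q$ are determined by
\eqref{vitali}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Take the standard chain and $\xi=ik$, so that $q=-\delta|k|^2/2$. Put
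\[
H_N(k)=\fp_0^N\bigl(N-l-\mm(l)\bigr)l^{-d/2}e^{(N-l)q}\,dl .
\]
Here $\mm(l)=0$ for $l\le n/4$, and $\mm(l)=N-l$ for $l>N-n$. Hence $|H_N(k)|\le K\eta_N^*e^{-cN|k|^2}$. Consider
\[
F_N(k)=\widehat{\tA}_N(k)-1_{\{|k|\le n^{-1/4}\}}e^{NP(ik)+Q(ik)}+\alpha uH_N(k).
\]
By \eqref{loop2} and \eqref{laplace}, $F_N=o(\eta_N^*)$ for bounded $\sqrt Nk$.

The polynomials $NP+Q$ and $NP_n+Q_n$ both equal $\log W_N+O(\eta_N^*)$ on $|\xi|\le c_0n^{-1/2}/2$. So they differ
everywhere by at most $K\eta_N^*(1+\sqrt N|\xi|)^d$. Lemma \ref{l:fourier} therefore gives
\[
|F_N(k)|\le K\eta_N^*e^{-cN|k|^2}+K\eta_N^{d+2}\qquad(k\in V).
\]
Since $\eta_N^{d+1}=o(N^{-d/2})$, dominated convergence yields $\int_V|F_N|=o(\eta_N^*N^{-d/2})$.

Expand $e^{N(P-q)+Q}$ in powers of $1/N$ at fixed $\sqrt Nk$. Only integer powers occur, because $P$ and $Q$ are even. The
terms with exponent $j\ge(d-4)/2$ are $o(\eta_N^*)$. Fourier inversion gives even polynomials $p_j$ such that, uniformly in $x$,
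\begin{multline*}
\frac{\tA_N(x)}{2\alpha}=\varphi_{\delta N}(x)\Bigl(1+\sum_{1\le j<(d-4)/2}N^{-j}p_j(x/\sqrt N)\Bigr)\\
-u\,\fp_0^N\bigl(N-l-\mm(l)\bigr)l^{-d/2}\varphi_{\delta(N-l)}(x)\,dl+o(\eta_N^*N^{-d/2}).
\end{multline*}
When we subtract \eqref{loop1}, divided by $2\alpha$, the terms containing $\mm$ cancel. This proves \eqref{main1}.

(b) Let $\xi=h$ be real and small, and let $N=\lfloor R/q\rfloor$ with $R$ fixed. By Theorem \ref{first}(b),
\[
\Lambda(h)-\Lambda(0)=N^{-1}\bigl(\log W_{2N}(h)-\log W_N(h)\bigr)+O(N^{1-d/2}).
\]
We insert \eqref{laplace}. For $t\ge N$,
\[
\partial_tE_t(q)=\fp_0^\infty l^{-d/2}e^{-lq}dl+O(N^{1-d/2})=(1+o(1))s_d(q)+O(N^{1-d/2}).
\]
The constants in the two $O$-terms do not depend on $R$. Letting $h\to0$ and then $R\to\infty$, we obtain
\[
\Lambda(h)-\Lambda(0)=P(h)-(u+o(1))\,s_d(\delta|h|^2/2).
\]
Let $P^*$ be the Legendre transform of $P$ restricted to a small ball. It is even and analytic near $0$. The maximizers defining $I(v)$ and
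$P^*(v)$ are both $v/\delta+o(|v|)$, and $I(v)-P^*(v)$ lies between the values of $P-\Lambda+\Lambda(0)$ at these two points. This gives
\eqref{main2} with $P^*$ in place of $I_0$. Let $I_0$ consist of the Taylor terms of $P^*$ of degree less than $d-2$. The difference is
$O(|v|^{d-1})$ for odd $d$ and $O(|v|^{d-2})$ for even $d$, so it is negligible in both cases.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) The range $l\le n/2$ contributes $O(\eta_n^*)$ to $\Psi_n(x)$. With $j=n-l$, the rest is asymptotic to
\[
\int_0^\infty j^{1-d/2}e^{-|x|^2/2\delta j}\,dj=\Gamma(\tfrac d2-2)\bigl(|x|^2/2\delta\bigr)^{2-d/2}.
\]
Now use \eqref{main1} and $c_n=\alpha\mu^n(1+O(\eta_n))$.

(b) Let $d=5$ and $y=|x|^2/2\delta n$. The substitution $s=l/(n-l)$ preserves the finite part, since only half-integer powers of the cutoff occur. It gives
\[
\Psi_n(x)=n^{-1/2}\,\fp_0^\infty s^{-5/2}(1+s)^2e^{-ys}ds
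=\sqrt{\frac\pi n}\Bigl(y^{-1/2}-4y^{1/2}+\frac43y^{3/2}\Bigr).
\]
By \eqref{laplace} at $\xi=0$, $\log(c_n/\alpha\mu^n)=-(\frac43u+o(1))n^{-1/2}$. Since $\kappa=u\sqrt{2\pi\delta}$, the claim
follows for $|x|=O(\sqrt n)$.

By passing to subsequences, it remains to treat $|x|/\sqrt n\to\infty$. Then \eqref{saddle} and \eqref{modulus} give
\[
\log\mathcal R_n(x)=-nI(x/n)+|x|^2/2\delta n+O(|x|/n).
\]
Here $|x|/n=o(|x|^3/n^2)$, and the claim follows from \eqref{main2}.

(c) By \eqref{saddle} and \eqref{modulus}, $\log\mathcal R_n(x)=-nI(x/n)+|x|^2/2\delta n+o(1)$. For $d=5,6$ we have
$I_0(v)=|v|^2/2\delta$. So by \eqref{main2} the main term is asymptotic to a negative multiple of $|x|^3n^{-2}$ for $d=5$, and of
$|x|^4n^{-3}\log(n/|x|)$ for $d=6$.
\end{proof}

\appendix

\section{Gluing Two Walks}\label{a:glue}

\begin{proof}[Proof of Lemma \ref{l:glue}]
By reflection we may assume that all coordinates of $h$ are nonnegative. The \emph{level} of a point is the sum of its coordinates. For a unit vector $e$,
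the \emph{plug} of type $e$ is the path with steps
\[
(e_1,e_2,e,e_2,e_1,e_1)\ \text{ if }e\ne-e_2,\qquad(e_2,e_1,e,e_1,e_2,e_1)\ \text{ if }e=-e_2 .
\]
It is self-avoiding and ends at $3e_1+2e_2+e$. The levels of its inner points lie strictly between those of its ends.

We choose $R$ and then $\ell$ large, depending on $\epsilon$, and write $n=2(m+\ell)+6$. Let $\omega,\omega'$ be independent
$m$-step paths with law proportional to $w(\omega)e^{h\cdot\omega(m)}$. Let $p$ be the law of the first $n/4$ steps of $\omega$, and $p'$ that of
the last $n/4$ steps of $\omega'$. Cutting at the times $m$ and $n-m$ gives $M_n(0)\le Kp\otimes p'$.

Let $X_i$ be the sum of the last $i$ steps of $\omega$, and let $X_j'=\omega'(j)$. If all coordinates of $y$ are at least $-1$, then Lemma
\ref{l:mass} gives
\begin{equation}\label{back}
\mathbb P(X_i=-y)\le K_hg_i(y),\qquad\mathbb P(X_i+X_j'=-y)\le K_h\,g_i*g_j(y),
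\end{equation}
and the first bound also holds for $X_i'$.

Let $S,S'$ be further independent random walks, with steps uniform on $\{e_1,\dots,e_d\}$, and let $\phi_t$ be the law of $S_t$. These laws have
disjoint supports, and $\|\phi_t\|_2^2\le\|\phi_t\|_\infty\le Kt^{-(d-1)/2}$. Hence $\sum_t\phi_t\in\ell^2$.

Let $i$ be the largest index such that $X_i=-S_t$ for some $t\ge0$. By \eqref{back} and the Cauchy--Schwarz inequality, we can choose $R$ such
that $i,t\le R$ with probability at least $1-\epsilon/4$, for all $m$. Keep the first $m-i$ steps of $\omega$, and continue with the steps
$t+1,\dots,L$ of $S$, where $L=t+i+\ell$. The new path has length $m+\ell$. By the maximality of $i$, its directed part meets the kept part only at the
junction time. Treat $\omega'$ in the same way with the order of steps reversed, using $S'$ and obtaining a number $L'$. Joining the two paths by
the plug of type $e$ gives an $n$-step path $\gamma_e$.

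The middle section of $\gamma_e$, consisting of the two directed parts and the plug, is self-avoiding, as one sees from the levels. We show that with high probability
there are no further intersections between the sections. Put the origin at $\omega(m)$, so that the points of $\omega$ are the $-X_i$. The points of the plug and of the second directed part,
and those of $\omega'$, have the respective forms
\[
S_L+y+S'_{L'}-S'_s\quad(0\le s\le L'),\qquad S_L+y+S'_{L'}+X_j',
\]
where $y$ is a point of a plug. Fix values $L,L'\in[\ell,\ell+2R]$ and $y$. By \eqref{back}, the probability that one of these points equals some $-X_i$ is at most
\[
K_h\|G\|_2\Bigl\|\sum_{t\ge\ell}\phi_t\Bigr\|_2+K_h\sup_{\|y'\|_1\ge\ell}G*G(y').
\]
Since $G\in\ell^2$, this tends to zero as $\ell\to\infty$. The same bound applies to intersections of $\omega'$ with the plug and the first directed part.

Take a union bound over $L,L',y$, and choose $\ell$ large. We obtain an event $\mathcal E$ of probability at least $1-\epsilon$ on which
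$w(\gamma_e)\ge w(\omega)w(\omega')$ for every $e$. On $\mathcal E$ we have $\gamma_e(n)=Y+e$, where $Y$ does not depend on $e$ and lies within bounded
distance of $\omega(m)+\omega'(m)$.

Let $\nu_{\pa\pb}(x)$ be the probability that $\mathcal E$ occurs, $Y=x$, $\omega$ begins with $\pa$, and $\omega'$ ends with $\pb$. Then $\nu\le p\otimes p'$ and
$\|\nu\|\ge1-\epsilon$. For large $n$ we have $m-R\ge n/4$, so $\gamma_e$ also begins with $\pa$ and ends with $\pb$. A given path $\gamma$ arises as $\gamma_e$ from at most
$(2d)^{2R}$ pairs $(\omega,\omega')$. Each of them has probability at most a constant, independent of $n$, times $z^nw(\gamma)e^{h\cdot\gamma(n)}$. Hence
$\mathsf M_{\pa\pb}(x)\ge c_\epsilon\nu_{\pa\pb}(x-e)$, and we average over $e$.
\end{proof}

\section{Two Approximation Lemmas}

\begin{lem}\label{l:add}
Let $L\ge2$, and suppose that $|\phi(i+j)-\phi(i)-\phi(j)|\le\epsilon$ for all integers $i,j\ge0$ with $i+j\le Ln$. Then
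$|\phi(i)-(i/n)\phi(n)|\le(L+2)\epsilon$ for $0\le i\le Ln$.
\end{lem}

\begin{proof}
Subtracting a linear function, we may assume that $\phi(n)=0$. Then $|\phi(i+n)-\phi(i)|\le\epsilon$. For $i<n$ it follows that
$|2\phi(i)-\phi(2i\bmod n)|\le2\epsilon$. Hence $\max_{i<n}|\phi(i)|\le2\epsilon$, which gives the claim.
\end{proof}

\begin{lem}\label{l:taylor}
Let $p\ge1$ be an integer and $R>0$. For scales $n\ge n_1$ let $F_n$ be bounded and analytic on the ball $|\xi|\le Rn^{-1/2}$ in $\mathbb C^d$.
Assume that $F_{4n}-F_n=O(n^{-p/2})$ where both are defined. Let $F_n^{[j]}$ be the homogeneous Taylor term of degree $j$. Then, coefficientwise:
\begin{enumerate}
\item $F_{4n}^{[j]}-F_n^{[j]}=O(n^{(j-p)/2})$ for $j\le p$;
\item for $j<p$, $F_n^{[j]}$ converges with error $O(n^{(j-p)/2})$, and $F_n^{[p]}=O(\log n)$.
\end{enumerate}
Moreover $F_n-\sum_{j\le p}F_n^{[j]}=O(n^{-p/2})$ on $|\xi|\le Rn^{-1/2}/2$.

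In a second form of the lemma, $O$ is replaced by $o$ in the hypothesis and in all conclusions.
\end{lem}

\begin{proof}
The first statement is Cauchy's estimate, and the second follows by summing over the scales. Write $\sup|F_{4m}-F_m|=\epsilon_mm^{-p/2}$. On
$|\xi|\le Rn^{-1/2}/2$, Cauchy's estimate bounds the derivatives of $F_n$ of order $p+1$ by $K+K\sum_{m<n}\epsilon_mm^{1/2}$, where $m$ runs over the scales. This is
$O(\sqrt n)$ if $\epsilon_m$ is bounded, and $o(\sqrt n)$ if $\epsilon_m\to0$. Taylor's formula gives the last assertion.
\end{proof}

\end{document}
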